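# Light time in the field of the accelerated Sun to all orders in $G$, and the separation of its gravimagnetic field from $\gamma$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effect of the Sun's motion on radio signals is known at the lowest orders in the gravitational constant $G$. We derive a light-time formula for a Sun on an arbitrary, weakly accelerated world line. It holds to all orders in $G$ and in the solar velocity, at any impact parameter, and it has an explicit error bound. For the Cassini geometry the bound is 0.15 μm. The formula distinguishes the transport of the Sun's field from its gravimagnetic component. The gravimagnetic delay survives in a two-way link at first order in the solar velocity, where it imitates a displacement of the Sun by at most 11 m. We determine which parameters two-way Doppler data can separate. The Cassini data fall short of detecting the gravimagnetic field by a factor of more than 200, and its effect on the published $\gamma$ is below $6\times10^{-8}$.

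## 1. Introduction

A radio signal passing the Sun is delayed in proportion to $1+\gamma$, where $\gamma$ is the post-Newtonian parameter of space curvature. Doppler tracking of Cassini gave $\gamma-1=(2.1\pm2.3)\times10^{-5}$ [1]. The data were reduced with the Orbit Determination Program (ODP) [2] in the barycentric frame, where the Sun moves at $v_\odot\simeq15$ m/s. Kopeikin, Polnarev, Schäfer and Vlasov [3] calculated the resulting one-way frequency shift $z_{\rm GM}$ to first order in $G$ and $v_\odot$. They labelled it with a parameter $\epsilon$ and argued that $\epsilon$ is uncorrelated with $\gamma$, so that the gravimagnetic field of the Sun could be measured. Bertotti, Ashby and Iess [4] replied that the ODP misses only a factor $1+O(v_\odot/c)$ in the delay, and that only terms of order $v_\odot^2$ remain in a two-way link. Kopeikin responded in [5].

The existing theory is perturbative. At first order in $G$ the delay is known for any velocity [5–7], with the acceleration left in integrals that are estimated or evaluated numerically [6,8]. Zschocke [9] reached the second post-Newtonian order for a moving body. These expansions contain enhanced terms that diverge at conjunction [10]. Such terms have been removed for static and stationary fields [11,12], but not, to our knowledge, for an accelerated source.

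This Letter treats that case by comparing light cones, without an expansion. The main result, Eq. (12), reduces the light time to a static one with a proven error. It builds on the Lorentz-transformation method of Klioner [7] and on the known rule of evaluating the body's motion at closest approach [8,13]. We then use it to decide the question of separability.

We set $c=1$, $m=GM_\odot$ and $m_\gamma=(1+\gamma)m$. The Minkowski metric $\eta_{\alpha\beta}$ has signature $(-,+,+,+)$. Bold letters are spatial vectors, and an overdot is a derivative with respect to coordinate time.

## 2. Light Time in the Heliocentric Frame

In isotropic coordinates $(T,\mathbf X)$ the static solar field acts on light as a refractive index $n(r)$, where $r=|\mathbf X|$. Put $\chi=1-n^{-2}$, so that $\chi=2m_\gamma/r+O(m^2/r^2)$. We keep the exact function $\chi$ and assume only that, for two lengths $M$ and $b$,

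$$0\le\chi\le\frac{2M}{\hat r},\qquad \left|\frac{d\chi}{dr}\right|\le\frac{2M}{\hat r^2},\qquad \hat r\equiv\max(r,b).\tag{1}$$

These inequalities hold with $M=3$ km and $b=R_\odot$ if $\chi$ is smoothly levelled off inside the Sun. Exterior rays are unaffected by this.

Let a signal go from $\mathbf X_0$ to $\mathbf X_1$. Write $R=|\mathbf X_1-\mathbf X_0|$, $\mathbf K=(\mathbf X_1-\mathbf X_0)/R$, $R_i=|\mathbf X_i|$, $L_0=-\mathbf K\cdot\mathbf X_0$ and $L_1=\mathbf K\cdot\mathbf X_1$. Let $\mathbf D$ be the impact vector of the chord and $D=|\mathbf D|$. For a constant $\lambda$ near 1, define the optical length of a path $C$ and its minimum over paths joining the end points:

$$\ell[C]=\int_Cn_\lambda\,|d\mathbf X|,\qquad n_\lambda=(1-\lambda\chi)^{-1/2},\qquad \mathcal T_\lambda=\min_C\ell[C].\tag{2}$$

Then $\mathcal T_1$ is the exact static light time, studied in [10–12]. To first order, $\mathcal T_\lambda=R+\lambda\Delta$, with the Shapiro delay

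$$\Delta=m_\gamma\ln\frac{(R_0+L_0)(R_1+L_1)}{D^2}.\tag{3}$$

We shall need to know that nearly optimal paths are nearly straight. Let $\tilde{\mathcal T}_\lambda$ be the static light time for the index $2n_\lambda-1$, and set

$$E_0=2\mathcal T_\lambda-\tilde{\mathcal T}_\lambda-R.\tag{4}$$

The optical length of $C$ for that index is $2\ell[C]-|C|$, where $|C|$ is the Euclidean length. It cannot be less than $\tilde{\mathcal T}_\lambda$. Hence

$$\ell[C]\le\mathcal T_\lambda+x\quad\Longrightarrow\quad |C|-R\le E_0+2x.\tag{5}$$

Taking $x=0$ gives $E_0\ge0$. Since $\tilde{\mathcal T}_\lambda\ge\mathcal T_\lambda$, we also have $E_0\le\mathcal T_\lambda-R$.

The first-order delays cancel in (4). At a conjunction outside the lensing regime, the leading second-order term of the static light time is $-2m_\gamma^2L_0L_1/(RD^2)$ [10], and so

$$E_0\simeq\frac{4m_\gamma^2L_0L_1}{RD^2}.\tag{6}$$

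This estimate is used only for numerical values.

## 3. Light Time and Frequency Shift in the Barycentric Frame

### 3.1 The Field of the Accelerated Sun

Let the centre of the field follow a world line $z^\alpha$ with four-velocity $u^\alpha$. Let $\rho=-u_\alpha(x^\alpha-z^\alpha)$ be the retarded distance, and let $W^\alpha$ be a unit timelike vector along the world line, also taken at the retarded point. Light rays depend on the metric only up to a conformal factor. We take it in Gordon's form [14],

$$g_{\alpha\beta}\propto\eta_{\alpha\beta}+\chi(\rho)\,W_\alpha W_\beta.\tag{7}$$

General relativity corresponds to $W^\alpha=u^\alpha$. For uniform motion, (7) is then the exact boosted Schwarzschild field. For arbitrary motion, its first order in $G$ is the Liénard–Wiechert field used in [5,6].

In any Lorentz frame, let $\mathbf W$ be the three-velocity belonging to $W^\alpha$. A curve is causal if

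$$|\dot{\mathbf X}|^2\le1-\chi(\rho)\Lambda,\qquad \Lambda=\frac{(1-\mathbf W\cdot\dot{\mathbf X})^2}{1-|\mathbf W|^2},\tag{8}$$

with equality for a null curve. In particular, $|\dot{\mathbf X}|\le1$.

The solar motion enters (7) twice, and we give each occurrence a parameter. In the barycentric frame $(t,\mathbf x)$, with a fiducial epoch $t_A$,

$$\mathbf z(t)=\mathbf x_\odot(t_A)+\epsilon\,[\mathbf x_\odot(t)-\mathbf x_\odot(t_A)],\qquad \mathbf W=\mu\,\mathbf v_\odot.\tag{9}$$

Here $\epsilon$ is the parameter of [3], and it transports the field. The parameter $\mu$ multiplies the gravimagnetic potential, $g_{0i}\simeq-2\mu m_\gamma v_\odot^i/\rho$. If the barycentre is at rest in a preferred frame, $\mu-1$ corresponds to the post-Newtonian combination $\alpha_1/(4+4\gamma)$ [15].

### 3.2 Reduction to the Static Light Time

From now on $(T,\mathbf X)$ is the Lorentz frame in which the centre is momentarily at rest at the origin at $T=0$. This instant is chosen near the closest approach of the signal. Denote the world line by $\mathbf Z(T)$, so that $\mathbf Z(0)=\dot{\mathbf Z}(0)=0$. Suppose that $|\ddot{\mathbf Z}|\le a$ and $|\dot{\mathbf W}|\le a$, and put $\mathbf w=\mathbf W(0)$. In general relativity $\mathbf w=0$. In the model (9), $\mathbf w=(\mu-\epsilon)\mathbf v_\odot+O(v_\odot^3)$.

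The signal leaves $\mathbf X_0$ at $T_0$. Let $T_1$ be the earliest time at which a causal curve can reach $\mathbf X_1$. By Fermat's principle [16], this is the arrival time of the direct ray whenever that ray clears the Sun. For a length $Q$, define

$$\lambda=\frac{(1-\mathbf w\cdot\mathbf K)^2}{1-|\mathbf w|^2},\qquad \delta(E)=10Ma(R+Q)+2.1M|\mathbf w|\left(3\sqrt{\frac Eb}+\frac Qb\right).\tag{10}$$

**Theorem.** *Suppose that*

$$\begin{gathered}M\le10^{-3}b,\qquad|\mathbf w|\le10^{-2},\qquad a(R_0+R+b)\le10^{-3},\\ |T_0+L_0|+Q\le b/10,\qquad \mathcal T_\lambda-R+\delta(Q)<Q.\end{gathered}\tag{11}$$

*Then*

$$\boxed{\;\left|T_1-T_0-\mathcal T_\lambda(\mathbf X_0,\mathbf X_1)\right|\le\delta\big(E_0+4\delta(Q)\big).\;}\tag{12}$$

*For $\mathbf w=0$ the light time is the exact static one to within $10Ma(R+Q)$.*

The fourth condition in (11) specifies how well the instant of closest approach must be chosen. The fifth says that $Q$ exceeds the static delay with a small margin. Nothing is assumed about $D$ or about the barycentric speed of the Sun.

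*Proof.* Along a causal curve from the emission event, define the lag

$$q=T-T_0-\mathbf K\cdot(\mathbf X-\mathbf X_0).$$

It is non-negative and non-decreasing. Call the curve *admissible* as long as $q\le Q$ and $T-T_0\le R+Q$. Its *excess* is $\int(|\dot{\mathbf X}|-\mathbf K\cdot\dot{\mathbf X})\,dT$. The excess is at most $q$, and it equals $|C|-R$ for a path that ends at $\mathbf X_1$.

*Step 1: position of an admissible curve.* We have $T=\mathbf K\cdot\mathbf X+(T_0+L_0)+q$ and $r\le R_0+R+Q$. By (11), $|T|\le1.1\hat r$ and $a\hat r\le10^{-3}$. Thus $\hat r\ge\max(b,|T|/1.1)$, and

$$\int\frac{dT}{\hat r^2}\le\frac{4.4}{b}.\tag{13}$$

*Step 2: retarded quantities.* The retarded time $s$ is the zero of the decreasing function $T-s-|\mathbf X-\mathbf Z(s)|$. This function is non-positive at $s=T$. At $s=-2.2\hat r$ it is at least $\hat r(0.1-2.42a\hat r)>0$. Therefore $|s|\le2.2\hat r$, and

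$$|\mathbf Z(s)|\le2.42a\hat r^2,\qquad |\dot{\mathbf Z}(s)|\le2.2a\hat r,\qquad |\mathbf W(s)-\mathbf w|\le2.2a\hat r.\tag{14}$$

Let $\mathbf N$ be the unit vector along $\mathbf X-\mathbf Z$. Then

$$\frac{\rho}{|\mathbf X-\mathbf Z|}=\frac{1-\dot{\mathbf Z}\cdot\mathbf N}{\sqrt{1-|\dot{\mathbf Z}|^2}},$$

which differs from 1 by at most $|\dot{\mathbf Z}|/(1-|\dot{\mathbf Z}|)$. With (14) and (1), this gives

$$|\rho-r|\le4.7a\hat r^2,\qquad |\chi(\rho)-\chi(r)|\le\frac{2M\cdot4.7a}{(1-0.0047)^2}\le9.5Ma.\tag{15}$$

The growth of the Sun's displacement with distance is thus offset by the decay of the field gradient.

*Step 3: comparison of the cones.* For $|\mathbf W|\le0.0122$ and $|\dot{\mathbf X}|\le1$, we have $\Lambda\le1.025$ and $|\partial\Lambda/\partial\mathbf W|\le2/(1-|\mathbf W|)^2\le2.06$. At $\mathbf W=\mathbf w$ we also have $|\partial\Lambda/\partial\dot{\mathbf X}|\le2.03|\mathbf w|$. Since $\lambda$ is the value of $\Lambda$ at $(\mathbf w,\mathbf K)$,

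$$\begin{aligned}|\chi(\rho)\Lambda-\lambda\chi(r)|&\le1.025\cdot9.5Ma+\frac{2M}{\hat r}\left(2.06\cdot2.2a\hat r+2.03|\mathbf w||\dot{\mathbf X}-\mathbf K|\right)\\&\le18.9Ma+4.1M|\mathbf w|\,\frac{|\dot{\mathbf X}-\mathbf K|}{\hat r}.\end{aligned}\tag{16}$$

By (2) and (8), the optical length traversed satisfies

$$\ell\le\int\left[\frac{1-\chi(\rho)\Lambda}{1-\lambda\chi(r)}\right]^{1/2}dT,$$

with equality for a null curve. Numerator and denominator both exceed 0.997. The integrand therefore differs from 1 by at most 0.502 times (16).

Suppose that the excess is at most $E$. Split $\dot{\mathbf X}-\mathbf K$ into $\dot{\mathbf X}-|\dot{\mathbf X}|\mathbf K$ and $-(1-|\dot{\mathbf X}|)\mathbf K$. The square of the first part is $2|\dot{\mathbf X}|(|\dot{\mathbf X}|-\mathbf K\cdot\dot{\mathbf X})$, whose integral is at most $2E$. The modulus of the second part integrates to at most $Q$. The Cauchy–Schwarz inequality and (13) give

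$$\int\frac{|\dot{\mathbf X}-\mathbf K|}{\hat r}\,dT\le3\sqrt{\frac Eb}+\frac Qb.$$

For an admissible curve we conclude that

$$\ell\le T-T_0+\delta(E),\qquad\text{and}\qquad T-T_0\le\ell+\delta(E)\ \text{ if the curve is null}.\tag{17}$$

The choice $E=Q$ is always allowed.

*Step 4: upper bound.* Traverse the path that minimizes (2) at the local speed of light (8). While the resulting null curve is admissible, (17) gives

$$T-T_0\le\mathcal T_\lambda+\delta(Q)<R+Q,$$

$$q\le\left[\ell-\mathbf K\cdot(\mathbf X-\mathbf X_0)\right]+\delta(Q)\le\mathcal T_\lambda-R+\delta(Q)<Q.$$

The second line uses the fact that the bracket is non-decreasing along the path. Both inequalities are strict, so by continuity the curve stays admissible to its end. Its excess is at most $E_0$ by (5). Hence $T_1-T_0\le\mathcal T_\lambda+\delta(E_0)$.

*Step 5: lower bound.* Since $E_0<Q$, Step 4 lets us restrict attention to causal curves that reach $\mathbf X_1$ within the time $\mathcal T_\lambda+\delta(Q)$. Such a curve is admissible, so (17) gives $\ell\le\mathcal T_\lambda+2\delta(Q)$. By (5), its excess is at most $E_0+4\delta(Q)$. Applying (17) again, with $\ell\ge\mathcal T_\lambda$, shows that its duration is at least $\mathcal T_\lambda-\delta(E_0+4\delta(Q))$. ∎

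The theorem does not depend on how (7) is completed at higher orders in the acceleration. Add to $\chi\Lambda$ any term of modulus at most $Ma$ that keeps the sum non-negative. The number 18.9 in (16) becomes 19.9, and (17) is unchanged. This covers nonlinear terms of order $M^2a/\hat r$ with a wide margin.

The acceleration bound is sharp up to its constant. Take $\mathbf W=\dot{\mathbf Z}$ and a constant acceleration $a\mathbf K$, and work to first order in $m$ and $a$. On the chord, with $x=\mathbf K\cdot\mathbf X=T$, one finds

$$s=x-r,\qquad \Lambda=1-2as,\qquad \rho=r+\frac{axD^2}{2r}.$$

Integrating $m_\gamma\Lambda/\rho$ gives the additional delay

$$m_\gamma a\left[2(R+R_0-R_1)+\tfrac12D^2\left(R_1^{-1}-R_0^{-1}\right)\right].$$

It approaches $4m_\gamma aR$ for $L_0\gg L_1\gg D$. The constant 10 therefore cannot be replaced by one below 4.

Invariance of the Minkowski interval transfers (12) to the barycentric frame without approximation:

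$$(t_1-t_0)^2=|\mathbf x_1-\mathbf x_0|^2+(T_1-T_0)^2-R^2.\tag{18}$$

Let $\mathbf k$ be the barycentric direction of the chord. To first order in $G$ and $v_\odot$, (18) becomes

$$t_1-t_0-|\mathbf x_1-\mathbf x_0|=\left[1-(2\mu-\epsilon)\,\mathbf k\cdot\mathbf v_\odot\right]\Delta.\tag{19}$$

For $\epsilon=\mu=1$ this is the known result [4,6,15]. The ODP omits the bracket [4], so at this order it is the model $\epsilon=1$, $\mu=1/2$. Rescaling the boost velocity throughout the field means $\mu=\epsilon$ and $\mathbf w=0$. By (12), that model is the ordinary static field of a misplaced Sun.

### 3.3 Gravimagnetic Delay in a Two-Way Link

Near conjunction, let $L_E$ and $L_S$ be the distances of the station and the spacecraft from the Sun along the ray. Let $t$ be the time of retransmission, and let $\mathbf k$ point along the up-link.

The impact vector is $(L_E\mathbf X_S^\perp+L_S\mathbf X_E^\perp)/R$. The station's position must be taken at $t-R$ for the up-link and at $t+R$ for the down-link. Therefore

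$$\mathbf D_\uparrow=\mathbf D(t)-\mathbf h,\qquad\mathbf D_\downarrow=\mathbf D(t)+\mathbf h,\qquad\mathbf h=L_S\mathbf V_E^\perp,\tag{20}$$

where $\mathbf V_E$ is the velocity of the station relative to the Sun.

To first order in $m$ and $\mathbf w$, each leg gains the delay $(\lambda-1)\Delta=-2(\mathbf w\cdot\mathbf K)\Delta$. Put $\kappa=2\,\mathbf w\cdot\mathbf k$. By (3), the round trip changes by

$$\delta T_{\rm GM}=\kappa(\Delta_\downarrow-\Delta_\uparrow)+\dots=2\kappa m_\gamma\ln\frac{D_\uparrow}{D_\downarrow}+O(|\mathbf w|V\Delta),\tag{21}$$

where $V$ is the speed of the terminals. The remainder collects the angle between the two legs, the change of the numerator in (3), and the motion of the terminals during the delay. Apart from a logarithm, it is smaller than the main term by a factor of order $D/L_S$.

The two legs thus fail to cancel at first order in $v_\odot$, because they pass the Sun at different distances. This term is absent from [4]. Formally it is of order $GM_\odot V|\mathbf w|$, and so it is also among those dropped in the round-trip calculation of [17]. However, it is enhanced by $L_S/D$.

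For $|\mathbf h|\ll D$, (21) equals $2\kappa\,\mathbf h\cdot\nabla_{\mathbf D}\Delta$. This is the change that results from displacing the Sun by $-\kappa\mathbf h$.

### 3.4 Separation of the Parameters

We now use the usual conjunction approximation: first order in $m$, $D\ll L_E$, and uniform transverse motion. Represent transverse vectors by complex numbers, and write $\mathbf D(t)$ as $u(t-\zeta)$, where $u$ is the velocity of the ray across the Sun. The two-way frequency shift is minus the time derivative of $(1-\kappa)\Delta_\uparrow+(1+\kappa)\Delta_\downarrow$:

$$z(t)=2m_\gamma\,{\rm Re}\left[\frac{1-\kappa}{t-\zeta_\uparrow}+\frac{1+\kappa}{t-\zeta_\downarrow}\right],\qquad\zeta_{\uparrow,\downarrow}=\zeta\pm\frac hu.\tag{22}$$

The signal crosses the Sun at the times $t\mp L_S$. With $e=(\epsilon-1)v_\odot^\perp$, the parameter $\epsilon$ therefore subtracts $e(t-t_A)$ from $\mathbf D(t)$ and $L_Se$ from $h$. At fixed $\kappa$ it moves the poles of (22) and leaves the residues alone.

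A rational function is determined by its values on any interval. Noise-free data thus fix $\gamma$ through the sum of the residues, whatever the values of $\epsilon$, $\mu$ and the orbit. They fix $\kappa$ through the difference of the residues, provided ${\rm Re}(h/u)\ne0$.

They do not fix $\epsilon$. Equation (22) is unchanged when $u$, $u\zeta$ and $h$ are multiplied by a common complex number. A change of $\epsilon$ multiplies $h$ by $1-L_Se/h$. The transverse position and velocity of the spacecraft, which do not enter $h$, can then be chosen to multiply $u$ and $u\zeta$ by the same factor. Hence $\epsilon$ is measurable only as far as the orbit is known from other information. This is an exact form of the impact-parameter problem familiar from covariance studies [18].

Suppose next that the orbit is known, and neglect $h$. Then

$$\frac{\partial z}{\partial\epsilon}=4m_\gamma\,{\rm Re}\left[\frac{v_\odot^\perp}{u}\,\frac{\zeta-t_A}{(t-\zeta)^2}\right].\tag{23}$$

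At $t=t_A$ this is twice the $z_{\rm GM}$ of [3], up to the sign convention. At other times it differs, because $\epsilon$ also changes the impact parameter.

Take $t_A=0$ at conjunction, and take $v_\odot^\perp$ parallel to $u$, as it nearly is for motion in the ecliptic. Then

$$\frac{\partial z}{\partial\gamma}=\frac{z}{1+\gamma},\qquad \frac{\partial z}{\partial\epsilon}=-2\,\frac{v_\odot^\perp}{u}\,x^2z,\qquad x\equiv\frac{D_{\min}}{D(t)}.$$

For independent errors $\sigma_i$, let $\langle\cdot\rangle$ be the average with weights $z_i^2/\sigma_i^2$. In a fit of $\gamma$ and $\epsilon$, their correlation coefficient $\mathcal C$ obeys

$$\mathcal C^2=\frac{\langle x^2\rangle^2}{\langle x^4\rangle}.\tag{24}$$

It does not vanish for any tracking schedule. If all rays with $D\ge D_c$ are sampled uniformly in time with equal errors, then for every cutoff $D_c\ge D_{\min}$,

$$\tfrac12\le\mathcal C^2\le\tfrac59.\tag{25}$$

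Fitting $\epsilon$ then increases the error of $\gamma$ by a factor between $\sqrt2$ and $3/2$.

To prove (25), note that $z^2dt\propto\sqrt{1-x^2}\,dx$ on $0<x\le Y=D_{\min}/D_c$. Let

$$J_n=\int_0^Yx^{2n}\sqrt{1-x^2}\,dx,\qquad B=Y(1-Y^2)^{3/2}.$$

Integration by parts gives $J_0-4J_1=B$ and $3J_1-6J_2=Y^2B$. Hence

$$J_0J_2-2J_1^2=\tfrac16B\,(3J_1-Y^2J_0).$$

The weight is decreasing, so $J_1\le Y^2J_0/3$, and the lower bound follows. For the upper bound we use Gauss's classical argument. A decreasing density is a mixture of uniform densities on intervals $[0,\xi]$. Therefore $\langle x^4\rangle=\langle\xi^4\rangle/5\ge\langle\xi^2\rangle^2/5=9\langle x^2\rangle^2/5$. The two bounds are reached at $Y=1$ and as $Y\to0$.

Finally, consider the gravimagnetic parameter. For rays with $D\ge D_c>|h|$, Eq. (22) gives

$$\left|\frac{\partial z}{\partial\mu}\right|\le4m_\gamma v_\odot\frac{|\zeta_\uparrow-\zeta_\downarrow|}{|t-\zeta_\uparrow||t-\zeta_\downarrow|}\le z_*\equiv\frac{8m_\gamma v_\odot|h||u|}{D_c^2-|h|^2}.\tag{26}$$

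For $N$ points with independent Gaussian errors $\sigma$, it follows that

$$\sigma_\mu\ge\frac{\sigma}{\sqrt N\,z_*},\qquad \frac{|\delta\gamma|}{\sigma_\gamma}\le\frac{\sqrt N\,z_*}{\sigma}\,|\delta\mu|.\tag{27}$$

The first inequality is the Cramér–Rao bound for unbiased estimators, and further fitted parameters can only increase $\sigma_\mu$. The second bounds the bias caused by fixing $\mu$ at a value wrong by $\delta\mu$. It holds for any linearized least-squares fit. Indeed, by the Cauchy–Schwarz inequality, an unmodelled signal shifts a parameter by at most its formal error times the noise-weighted norm of that signal.

## 4. Discussion

For Cassini, $L_S\simeq7.4$ AU, $L_E\simeq1$ AU and $D_{\min}=1.6R_\odot$ [3]. The planetary attractions on the Sun sum to less than $3.5\times10^{-7}$ m s$^{-2}$. Evaluating (2) on the chord gives

$$\mathcal T_\lambda-R\le1.03M\left[2+\ln(L_SL_E/b^2)\right]<46\ \text{km},$$

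so we may take $Q=50$ km. Conditions (11) then hold if the instant of closest approach is chosen to within 0.2 s. All paths of length at most $R+Q$ pass the Sun within $0.2R_\odot$ of the chord, so they stay outside it.

In general relativity the error in (12) is below 0.15 μm, or 0.5 fs. A two-way Doppler count involves four legs, so its error over 1000 s is at most $2\times10^{-18}$. By comparison, the order-of-magnitude estimate of the acceleration effect in [3] evaluates to $4\times10^{-17}$. With $\epsilon=1$ and $0\le\mu\le1$, Eq. (6) gives $E_0<4$ m, and the error stays below 0.25 μm.

The geometry gives $|h|\simeq1.1\times10^5$ km and $|u|\le27$ km/s. Per unit of $\mu-1$, the two-way term (21) can reach 60 μm. That is five orders of magnitude above the terms of order $v_\odot^2$ identified in [4] as the remainder. The equivalent displacement of the Sun is at most 11 m.

The fit used $N=1094$ points, for which we adopt $\sigma=7\times10^{-15}$ [3,4], and the rays used had $D_c\simeq6R_\odot$ [10]. Equation (26) gives $z_*\simeq7\times10^{-19}$. The rotation of the Earth adds $|\dot h|D$ to $|h||u|$ in the numerator, an increase of about 20%. Taking $z_*<10^{-18}$ in (27), we obtain

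$$\sigma_\mu>200,\qquad|\delta\gamma|<6\times10^{-8},$$

where the second figure is the bias due to the ODP value $\mu=1/2$. Even if every point had been taken at $1.6R_\odot$, $\sigma_\mu$ would be about 20 or more.

One can also add the whole remainder in (12) to the signal. For counts of 300 s or longer, switching off the gravimagnetic field then still changes the data by a total signal-to-noise ratio below 0.1. The separation proposed in [3] therefore exists in principle, but the Cassini data cannot achieve it. Two one-way links would measure $m_\gamma(1-\kappa)$ and $m_\gamma(1+\kappa)$ separately. Each would need an accuracy in $\gamma$ better than $2\times10^{-7}$.

Equation (12) concerns the monopole field of the Sun. Solar spin and oblateness, the plasma, and the fields of the planets, including their nonlinear coupling to the Sun's field, must be modelled separately. The frequency bound applies to Doppler counts, which are the actual observable [10], and is not a bound on the instantaneous frequency. The statistical results assume the conjunction approximation and uncorrelated noise, and no tracking data have been reanalysed.
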